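\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Non-central Wishart distributions on homogeneous cones]{On the existence of non-central Wishart distributions on homogeneous cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

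\begin{abstract}
The parameters for which a non-central Wishart distribution exists are determined on every homogeneous cone, for vector-valued shape and arbitrary non-centrality. Some shape is admissible precisely when the non-centrality term is a convex function of the Laplace variable. The admissible shapes then form $2^r$ strata, where $r$ is the rank of the cone, and the strata are computed by a finite elimination. On symmetric cones they are given by a closed formula. Gindikin's theorem is the central case, and the rank condition of Mayerhofer is the case of a symmetric cone and a scalar shape.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be the cone of squares in a simple Euclidean Jordan algebra $V$ with unit $e$, quadratic representation $P$, rank $r\ge2$ and Peirce invariant $d$. Positive semidefinite real matrices are the case $d=1$. For $\beta\ge0$, $\Sigma\in C^\circ$ and $\Omega\in C$, the non-central Wishart distribution $\Gamma(\beta,\Sigma;\Omega)$ is the probability measure, if there is one, with Laplace transform
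\begin{equation}\label{eq:wishart}
\det\bigl(e+2P(\sqrt\Sigma)u\bigr)^{-\beta}\exp\bigl(-\tr((u^{-1}+2\Sigma)^{-1}\Omega)\bigr),\qquad u\in C^\circ .
\end{equation}
Mayerhofer \cite{M} proved that its existence forces
\begin{equation}\label{eq:rank}
2\beta/d\ge r-1\qquad\text{or}\qquad 2\beta/d\in\{\rank\Omega,\ \rank\Omega+1,\dots\}.
\end{equation}
For real matrices, \eqref{eq:rank} was shown to be necessary and sufficient by Letac and Massam \cite{LM} and by Graczyk, Ma\l ecki and Mayerhofer \cite{GMM}, following work of Peddada and Richards \cite{PR} on rank one.

The central theory reaches much further. Gindikin's theorem \cite{G,I1} holds on every homogeneous cone and allows a shape \emph{vector} $s\in\R^r$. The resulting laws are studied in \cite{HL,AW,GI}. (For recent progress on central, scalar powers of hyperbolic polynomials, see \cite{W}.) To our knowledge the non-central existence problem has remained open both for shape vectors and for non-symmetric cones. This paper solves it in both settings.

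We begin with symmetric cones. Fix a Jordan frame $c_1,\dots,c_r$, and let $\Delta_s=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}\Delta_r^{s_r}$ be the generalized power formed from the principal minors. As in \cite{LM}, the scale is removed by passing to an unbounded measure (Appendix \ref{app:std}). For $\omega\in V$ put
\[
\omega^{(j)}=P(c_j+\dots+c_r)\omega,\qquad \rho_j=\rank\omega^{(j)},\qquad \rho_{r+1}=0,
\]
and for $\eps\in\{0,1\}^r$ put
\begin{equation}\label{eq:tau}
\tau_i(\eps)=\min\Bigl\{i-1+\rho_{i+1},\ \min_{1\le j\le i}\bigl(j-1+\rho_j+\eps_j+\dots+\eps_{i-1}\bigr)\Bigr\}.
\end{equation}

\begin{theorem}\label{th:sym}
Let $s\in\R^r$ and $\omega\in V$. The function $\Delta_s(\theta^{-1})e^{\tr(\omega\theta^{-1})}$, $\theta\in C^\circ$, is the Laplace transform of a positive measure if and only if $\omega\in C$ and there is $\eps\in\{0,1\}^r$ such that, for all $i$,
\[
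s_i=\tfrac d2\tau_i(\eps)\ \text{ if }\eps_i=0,\qquad s_i>\tfrac d2\tau_i(\eps)\ \text{ if }\eps_i=1 .
\]
\end{theorem}

The rank of $\omega$ alone no longer decides existence. For $r=2$ the condition reads $s_1\ge0$, $s_2\ge d/2$ when $\omega=c_1$, but $s_1,s_2\ge d/2$ when $\omega=c_2$. Constant shape vectors give the following.

\begin{corollary}\label{cor:scalar}
$\Gamma(\beta,\Sigma;\Omega)$ exists if and only if \eqref{eq:rank} holds.
\end{corollary}

Necessity here is the theorem of \cite{M}. We make no claim of priority for sufficiency, which can also be approached through Gaussian vectors, affine processes \cite{CKMT} or Bessel kernels \cite{Mo}.

Now let $C$ be any closed homogeneous cone of rank $r$, with open dual cone $D$. Section \ref{sec:def} introduces the pivots $p_1,\dots,p_r$ on $D$ and a space $\cF$ of non-centrality terms. The functions
\begin{equation}\label{eq:Phi}
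\Phi_{s,f}=p_1^{-s_1}\cdots p_r^{-s_r}\,e^{f},\qquad s\in\R^r,\quad f\in\cF,
\end{equation}
are, up to constants, all products of real powers of the Laplace transforms obtained by passing shifted Gaussian weights through the basic quadratic maps of \cite{GI}. They include the functions of Theorem \ref{th:sym}. Let $\Xi(f)$ be the set of $s$ for which $\Phi_{s,f}$ is the Laplace transform of a positive measure. Our main result is this.

\begin{theorem}\label{th:main}
Let $C$ be a homogeneous cone and $f\in\cF$. Then $\Xi(f)\ne\emptyset$ if and only if $f$ is convex on $D$. In that case $\Xi(f)$ is the disjoint union, over $\eps\in\{0,1\}^r$, of the sets
\[
\bigl\{s\in\R^r:\ 2s_i=\kappa_i(\eps)\text{ if }\eps_i=0,\quad 2s_i>\kappa_i(\eps)\text{ if }\eps_i=1\bigr\},
\]
where the integers $\kappa_i(\eps)$ are given by Definition \ref{def:kappa}.
\end{theorem}

Neither Gindikin's theorem nor zonal polynomials enter the proof. We remove one row of the cone at a time, as in the Bartlett decomposition used for the central case in \cite{I1,GI}. The formula for this step is a one-row relative of Herz's Poisson integral for Bessel functions \cite{H}. It expresses the conditional law of the remaining rows as a mixture over non-centrality terms. The main difficulty is to show that a mixture of non-positive terms cannot be positive by cancellation. For this we let the non-centrality grow, a device that appears in a different form in \cite{M}.

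\subsection*{Program}
Section \ref{sec:prep} collects facts on Laplace transforms. Theorem \ref{th:main} is proved in Section \ref{sec:hom}, using only a system of triangular coordinates. Theorem \ref{th:sym} and Corollary \ref{cor:scalar} are deduced in Section \ref{sec:sym}. Appendix \ref{app:cones} constructs the coordinates for homogeneous cones and for Jordan algebras. Appendix \ref{app:std} relates \eqref{eq:Phi} to probability distributions, whose scale is non-degenerate throughout, as in \cite{M}.

\section{Positivity of Inverse Laplace Transforms}\label{sec:prep}
For an open convex subset $O$ of a Euclidean space, let $\cL(O)$ be the set of finite functions $F(\theta)=\int e^{-\ip\theta x}\mu(dx)$ on $O$ with $\mu\ge0$. The measure $\mu$ is determined by $F$. The class $\cL$ is stable under positive linear combinations, products and affine substitutions, and its non-zero members are log-convex.

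\begin{lemma}\label{lem:L}
\begin{enumerate}
\item Let $F_n\in\cL(O_n)$. If each $\theta\in O$ lies in $O_n$ for large $n$ and $F_n(\theta)\to F(\theta)<\infty$, then $F\in\cL(O)$.
\item Let $\sigma$ be a Radon measure on a closed subset of a Euclidean space, and let $F_t\in\cL(O)$ be pointwise continuous in $t$. Then $\int F_t\,\sigma(dt)$ is in $\cL(O)$ if it is finite.
\item Let $O\subset E_1\times E_2$ have projection $O_2$ to $E_2$, and let $F\in\cL(O)$. Let $M_{\theta'}$ be the measure on $E_1$ with Laplace transform $F(\cdot,\theta')$. For Borel maps $h:E_1\to[0,\infty)$ and $g:E_1\to E_2$, the function
\[
\theta'\mapsto\int h(x)e^{\ip{\theta'}{g(x)}}M_{\theta'}(dx)
\]
is in $\cL(O_2)$ if it is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $\theta\in O$ is interior to a simplex with vertices in $O$. Hence $\int e^{-\ip\theta x+c|x|}\mu_n(dx)$ is bounded for large $n$ and some $c=c(\theta)>0$. So $(\mu_n)$ has a vague limit point, and its Laplace transform is $F$.

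(ii) Apply (i) to Riemann sums over a compact set, and then to an exhaustion by compact sets.

(iii) If $\mu$ represents $F$, uniqueness gives $M_{\theta'}(dx)=\int_{z\in E_2}e^{-\ip{\theta'}z}\mu(dx,dz)$. The function in question is therefore the transform of the image of $h(x)\mu(dx,dz)$ under $(x,z)\mapsto z-g(x)$.
\end{proof}

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item The function $p^{-\gamma}e^{\delta/p}$ is in $\cL((0,\infty))$ if and only if $\gamma,\delta\ge0$. Its measure $\lambda_{\gamma,\delta}$ has mass $1$ at the origin if $\gamma=0$, and mass $0$ there otherwise. On $(0,\infty)$ it has a positive density, unless $\gamma=\delta=0$.
\item If $a^{-\gamma}e^{|b|^2/a}$ is in $\cL((0,\infty)\times\R^k)$, then $2\gamma\ge k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Log-convexity means $\gamma p+2\delta\ge0$ for all $p>0$. Conversely, expand the exponential and use the gamma integral.

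(ii) We have $e^{|b|^2/a}=(a/4\pi)^{k/2}\int e^{-a|x|^2/4-\ip bx}dx$. Apply Lemma \ref{lem:L}(iii) with $g(x)=|x|^2/4$ and $h$ the indicator of a ball. This gives $a^{k/2-\gamma}\in\cL((0,\infty))$, and (i) applies.
\end{proof}

\section{The Wishart Distribution on Homogeneous Cones}\label{sec:hom}

\subsection{Triangular coordinates and non-centrality terms}\label{sec:def}
Let $V_{ij}$, $1\le i<j\le r$, be Euclidean spaces of dimensions $n_{ij}\ge0$, and put
\[
W_i=\bigoplus_{j>i}V_{ij},\qquad U_i=\R\oplus W_i\oplus U_{i+1},\qquad D_{r+1}=U_{r+1}=\{0\}.
\]
Let $\psi_i$ be a linear map from $U_{i+1}$ to the symmetric operators on $W_i$. Proceeding downwards in $i$, assume that $\psi_i$ is positive definite on $D_{i+1}$. For $\xi\in W_i$ and $\theta=(a,b,\theta')\in U_i$ with $\theta'\in D_{i+1}$, put
\[
A_\xi(\theta')=\ip\xi{\psi_i(\theta')^{-1}\xi},\qquad p_i=a-A_b(\theta'),\qquad v_i=-\psi_i(\theta')^{-1}b ,
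\]
and let $D_i$ be the set of such $\theta$ with $p_i>0$. The function $A_\xi=\sup_z(2\ip\xi z-\ip z{\psi_iz})$ is convex, so $D_i$ is an open convex cone. We write $D=D_1$, and regard functions on $D_j$ as functions on $D_i$ for $i<j$. The $p_i$ are homogeneous of degree $1$, and the $v_i$ of degree $0$.

\begin{definition}\label{def:tri}
Let $E=\bigoplus_{j\ge i}E_j$ be Euclidean. A family $(B_\eta)_{\eta\in E}$ of functions on $D_i$ is \emph{triangular} if
\[
B_\eta=\sum_{j\ge i}p_j^{-1}\,\bigl|\eta_j+\ell_j(v_j,\eta_{>j})\bigr|^2
\]
for some bilinear maps $\ell_j:W_j\times\bigoplus_{l>j}E_l\to E_j$. The data above form a \emph{triangular system} if $(A_\xi)_{\xi\in W_i}$ is triangular on $D_{i+1}$ for every $i$.
\end{definition}

The open dual of every homogeneous cone is the cone $D$ of a triangular system (Appendix \ref{app:cones}). We prove Theorem \ref{th:main} for an arbitrary triangular system. The substitution $\eta_j\mapsto\eta_j+\ell_j(v_j,\eta_{>j})$ is unipotent. Hence $B_\eta(\theta)$ is a positive definite quadratic form in $\eta$, and
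\begin{equation}\label{eq:det}
\det\psi_i=\prod_{j>i}p_j^{n_{ij}} .
\end{equation}

Let $\cF_i$ be the space of functions $\sum_{j\ge i}Q_j(1,v_j)/p_j$ on $D_i$, where $Q_j$ is any real quadratic form on $\R\oplus W_j$, and let $\cF=\cF_1$. Each $f\in\cF_i$ is homogeneous of degree $-1$ and is uniquely of the form
\[
f=Q(1,v_i)/p_i+f',\qquad f'\in\cF_{i+1}.
\]
We call $Q$ its \emph{leading form}, and define the symmetric operator $R$ on $W_i$ by $\ip v{Rv}=Q(0,v)$. Triangular families consist of members of $\cF_i$. We call $(s,f)$ \emph{admissible} if $\Phi_{s,f}\in\cL(D)$. The same terminology applies on each $D_i$. In rank zero, $\Phi=1$ is admissible.

To see why this is the natural family, consider on $\R\oplus W_i$ the operator $\phi_i=\left(\begin{smallmatrix}a&b^*\\ b&\psi_i\end{smallmatrix}\right)$. For $m=(m_0,m')$, block inversion gives
\[
\det\phi_i=p_i\det\psi_i,\qquad \ip m{\phi_i^{-1}m}=(m_0+\ip{m'}{v_i})^2/p_i+A_{m'} .
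\]
Thus the $\Phi_{s,f}$ are exactly the products of real powers of the functions
\[
(\det\phi_i)^{-1/2}e^{\ip m{\phi_i^{-1}m}}=\mathrm{const}\cdot\int e^{-\ip w{\phi_iw}+2\ip mw}\,dw .
\]
For $m=0$ these are the transforms of the basic Riesz measures of \cite{GI}.

\begin{definition}\label{def:kappa}
Let $f\in\cF$ be convex and $\eps\in\{0,1\}^r$. Let $w_i$ be a vector of indeterminates in $W_i$, and put $f_1=f$. Suppose that $f_i\in\cF_i$ has been defined, with coefficients rational in $w_1,\dots,w_{i-1}$. Let $Q$ and $R$ belong to $f_i$, and put $k_i=\rank R$, ranks being taken over the field of rational functions. Call $i$ \emph{critical} if $\eps_i=0$ and $\rank Q=k_i$. Set
\[
(\chi_i,f_{i+1})=\begin{cases}
(1,\ f_i') & \text{if $i$ is not critical},\\
(1,\ f_i'-A_{Rw_i}/\ip{w_i}{Rw_i}) & \text{if $i$ is critical and }k_i\ge1,\\
(0,\ f_i') & \text{if $i$ is critical and }k_i=0.
\end{cases}
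\]
Finally, put
\[
\kappa_i(\eps)=k_i+\sum_{j<i}\chi_jn_{ji}.
\]
\end{definition}

Note that $\kappa_i$ depends only on $\eps_1,\dots,\eps_{i-1}$. For $f=0$ we get $\kappa_i=\sum_{j<i}\eps_jn_{ji}$, which is Gindikin's set as described in \cite{I1}.

\begin{example}
Let $r\ge2$, and let $D$ consist of the positive definite $r\times r$ matrices whose off-diagonal entries vanish outside the first row and column. Here $n_{1j}=1$, all other $n_{ij}$ vanish, and $\det\theta=p_1\cdots p_r$. Let $M\ne0$ be positive semidefinite, and let $M'$ be $M$ without its first row and column. For $f=\tr(M\theta^{-1})$ we find $\kappa_1=\rank M'$ and $\kappa_i=1$ for $i\ge2$. So $(\det\theta)^{-\beta}e^{\tr(M\theta^{-1})}\in\cL(D)$ if and only if $2\beta\ge\max(1,\rank M')$. In the central case every $\beta\ge1/2$ is allowed. Unlike \eqref{eq:rank}, the rank condition here cuts into the continuous part of the Gindikin set.
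\end{example}

\subsection{Removing one row}
From now on $p,v,W,\psi$ stand for $p_1,v_1,W_1,\psi_1$. Put $n=\dim W$ and
\[
s'=(s_2,\dots,s_r),\qquad s^-=s'-\tfrac12(n_{12},\dots,n_{1r}).
\]
By \eqref{eq:det}, $\Phi_{s^-,g}=(\det\psi)^{1/2}\Phi_{s',g}$ for $g\in\cF_2$. Let $k=\rank R$. If $Q\ge0$, then
\[
Q(1,v)=\delta+|R^{1/2}v+m|^2\qquad\text{with }\delta\ge0,\quad m\in\ran R,
\]
and $\delta=0$ if and only if $\rank Q=k$. In that situation consider the ellipsoid and its relative boundary,
\[
\cE(f)=\{R^{1/2}u:u\in\ran R,\ |u|\le1\},\qquad \partial\cE(f)=\{Rw:\ip w{Rw}=1\}.
\]
The boundary is empty if $k=0$. Put $S(s,f)=\partial\cE(f)$ if $2s_1=k$ and $\delta=0$, and $S(s,f)=\cE(f)$ otherwise.

\begin{proposition}\label{prop:red}
The pair $(s,f)$ is admissible if and only if the following hold:
\begin{itemize}
\item[(a)] $Q\ge0$ and $2s_1\ge k$;
\item[(b)] $(s^-,f'-A_\xi)$ is admissible for every $\xi\in S(s,f)$;
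\item[(c)] if $s_1=0$, then $(s',f')$ is admissible.
\end{itemize}
\end{proposition}

Sufficiency follows from Lemma \ref{lem:L}(ii) and the next lemma. Necessity is proved in Section \ref{sec:nocancel}.

\begin{lemma}\label{lem:formula}
Assume {\rm(a)}. There is a positive measure $\nu$ on $(0,\infty)\times S(s,f)$ such that
\begin{multline}\label{eq:formula}
\Phi_{s,f}(a,b,\theta')=\mathbf 1_{\{s_1=0\}}\Phi_{s',f'}(\theta')\\
+\pi^{-n/2}\iint e^{-ax-2\sqrt x\ip bz-\ip z{\psi(\theta')z}}\,e^{2\ip\xi z}\,\Phi_{s^-,f'-A_\xi}(\theta')\,dz\,\nu(dx,d\xi),
\end{multline}
where $z$ runs over $W$. Moreover $\int e^{-x}d\nu\le e^{Q(1,0)}$, and the measure $\sigma=\nu([1,2]\times\cdot\,)$ has support $S(s,f)$ and depends measurably on $Q$.
\end{lemma}
\begin{proof}
Put $\gamma=s_1-k/2\ge0$. By Lemma \ref{lem:one}(i) and a Gaussian integral over $\zeta\in\ran R$,
\[
p^{-s_1}e^{Q(1,v)/p}=\pi^{-k/2}\iint e^{-p(t+|\zeta|^2)+2\ip{R^{1/2}v+m}\zeta}\,d\zeta\,\lambda_{\gamma,\delta}(dt).
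\]
The point $(t,\zeta)=(0,0)$ contributes $\mathbf 1_{\{s_1=0\}}$. Away from it, let $\nu$ be the image of $\pi^{-k/2}e^{2\ip m\zeta}d\zeta\,\lambda_{\gamma,\delta}(dt)$ under $x=t+|\zeta|^2$, $\xi=R^{1/2}\zeta/\sqrt x$. Then
\begin{equation}\label{eq:nu}
p^{-s_1}e^{Q(1,v)/p}=\mathbf 1_{\{s_1=0\}}+\int e^{-px+2\sqrt x\ip\xi v}\,\nu(dx,d\xi).
\end{equation}
Taking $p=1$ and $v=0$ gives the bound on $\nu$.

If $\gamma=\delta=0$, then $t=0$ and $\zeta/\sqrt x$ runs over the unit sphere of $\ran R$. Otherwise $(t,\zeta)$ has a positive density for $t>0$, and there $(x,\zeta/\sqrt x)$ runs over $(0,\infty)$ times the open unit ball. This identifies the support of $\sigma$. Measurability holds because $\delta$, $m$, $R^{1/2}$ and $\ran R$ are Borel functions of $Q$.

Finally, $-px+2\sqrt x\ip\xi v=-ax-A_\xi+A_{\sqrt x\,b-\xi}$, and
\[
\exp A_{\sqrt x\,b-\xi}=\pi^{-n/2}(\det\psi)^{1/2}\int_We^{-\ip z{\psi z}-2\ip{\sqrt x\,b-\xi}z}\,dz .
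\]
Insert this into \eqref{eq:nu} and multiply by $\Phi_{s',f'}$.
\end{proof}

\subsection{Absence of cancellation}\label{sec:nocancel}
Conditioning \eqref{eq:formula} on $x$ and $z$ leaves a mixture over $\xi$. We therefore prove a statement about mixtures. Its case $E=\{0\}$ is the necessity in Proposition \ref{prop:red}.

\begin{proposition}\label{prop:mix}
Let $(B_\eta)_{\eta\in E}$ be triangular on $D$, and let $\varpi$ be a finite positive measure on $E$ with compact support $K$. Suppose that for every $y\in E$
\[
F_y=\int e^{\ip\eta y}\,\Phi_{s,f-B_\eta}\,\varpi(d\eta)\in\cL(D).
\]
Then $(s,f-B_\eta)$ satisfies {\rm(a)--(c)} for $\varpi$-almost every $\eta$, and it is admissible for every $\eta\in K$.
\end{proposition}
\begin{proof}
The second assertion follows from the first, by the sufficiency of (a)--(c) and Lemma \ref{lem:L}(i). We use induction on $r$, admissibility being trivial in rank zero. We may assume $K\ne\emptyset$.

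Write $\eta=(\eta_1,\eta')\in E_1\oplus E'$ and $B_\eta=|\eta_1+\ell_1(v,\eta')|^2/p+B'_{\eta'}$. The leading form of $f-B_\eta$ is
\[
Q_\eta(w_0,w)=Q(w_0,w)-|w_0\eta_1+\ell_1(w,\eta')|^2 .
\]
Its operator $R_\eta$ depends only on $\eta'$. We have
\begin{equation}\label{eq:Fy}
F_y=p^{-s_1}\,\Phi_{s',f'}(\theta')\int \exp\bigl(\ip\eta y+Q_\eta(1,v)/p-B'_{\eta'}(\theta')\bigr)\,\varpi(d\eta).
\end{equation}

\emph{Step 1: $Q_\eta\ge0$ for all $\eta\in K$.}
Fix $\theta'\in D_2$ and $v\in W$. This fixes $b$, and \eqref{eq:Fy} is in $\cL((0,\infty))$ as a function of $p$. Let $\Lambda\eta=\eta_1+\ell_1(v,\eta')$, let $\bar\eta$ maximize $|\Lambda\eta|$ over $K$, and take $y=t\Lambda^*\Lambda\bar\eta$. On $K$, the function $\ip{\Lambda\eta}{\Lambda\bar\eta}$ is maximal exactly where $\Lambda\eta=\Lambda\bar\eta$. As $t\to\infty$, the probability measures proportional to $\exp(\ip\eta y-B'_{\eta'}(\theta'))\varpi(d\eta)$ concentrate on this set.

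Lemma \ref{lem:L}(i) now shows that $p^{-s_1}e^{Q_{\bar\eta}(1,v)/p}\in\cL((0,\infty))$. By Lemma \ref{lem:one}(i) and the choice of $\bar\eta$, we get $Q_\eta(1,v)\ge Q_{\bar\eta}(1,v)\ge0$ for all $\eta\in K$. Since $v$ was arbitrary, $Q_\eta\ge0$.

\emph{Step 2: $2s_1\ge\rank R_\eta$ for all $\eta\in K$.}
The substitution $(a,b)\mapsto(t^2a,tb)$ replaces $(p,v)$ by $(t^2p,tv)$. Hence
\[
G_y(a,b,\theta')=\lim_{t\to\infty}t^{2s_1}F_y(t^2a,tb,\theta')
\]
is in $\cL(D)$. It is given by \eqref{eq:Fy} with $\ip v{R_\eta v}$ in place of $Q_\eta(1,v)$.

Fix $\bar\eta\in K$ and $\theta'\in D_2$. Completing the square, choose $y\in E'$ such that
\[
\ip{\eta'}y-B'_{\eta'}(\theta')=B'_{\bar\eta'}(\theta')-B'_{\eta'-\bar\eta'}(\theta')\qquad\text{for all }\eta'\in E'.
\]
Put $v=-\psi(\theta')^{-1}b$ and $p(t)=a-A_b(\theta')/t$. By homogeneity, the function $(a,b)\mapsto G_{ty}(a,b/t,\theta'/t)$ is a positive multiple of
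\[
p(t)^{-s_1}\int e^{\ip v{R_\eta v}/p(t)}\,\varpi_t(d\eta),
\]
where $\varpi_t$ is the probability measure proportional to $\exp(-tB'_{\eta'-\bar\eta'}(\theta'))\varpi(d\eta)$. This function is in $\cL(\{p(t)>0\})$. The form $B'(\theta')$ is positive definite and $\bar\eta\in K$, so $\varpi_t$ concentrates on $\{\eta'=\bar\eta'\}$ as $t\to\infty$. On that set $R_\eta=R_{\bar\eta}$. Therefore
\[
a^{-s_1}e^{\ip v{R_{\bar\eta}v}/a}\in\cL((0,\infty)\times W).
\]
After a linear substitution in $b$, Lemma \ref{lem:one}(ii) gives $2s_1\ge\rank R_{\bar\eta}$. Thus (a) holds on all of $K$.

\emph{Step 3: condition {\rm(c)}.}
Suppose $s_1=0$. Take $y\in E'$ and $b=0$ in \eqref{eq:Fy}, and let $a\to\infty$. This gives $\int e^{\ip{\eta'}y}\Phi_{s',f'-B'_{\eta'}}\varpi(d\eta)\in\cL(D_2)$. By induction, $(s',f'-B'_{\eta'})$ is admissible for all $\eta\in K$.

\emph{Step 4: condition {\rm(b)}.}
Lemma \ref{lem:formula} applies to each $f-B_\eta$, $\eta\in K$, and gives measures $\sigma_\eta$. Their masses and supports are uniformly bounded. So the image $\varpi'$ of $\sigma_\eta(d\xi)\varpi(d\eta)$ under $(\eta,\xi)\mapsto(\eta',\xi)$ is a finite measure with compact support on $E'\oplus W$.

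Let $y\in E'$. Integrating \eqref{eq:formula} against $e^{\ip{\eta'}y}\varpi(d\eta)$ exhibits $F_y(\cdot,\cdot,\theta')$ as the Laplace transform of a measure in the variable $(x,2\sqrt x\,z)$. On $\{x>0\}$ we may use $(x,z)$ as coordinates. Apply Lemma \ref{lem:L}(iii) with the weight $\mathbf 1_{[1,2]}(x)h(z)$, where $h\ge0$ is continuous with compact support, and with $g$ defined by $\ip{\theta'}g=\ip z{\psi(\theta')z}$. We obtain $\int h(z)H_{y,z}\,dz\in\cL(D_2)$, where
\[
H_{y,z}=\int e^{\ip{\eta'}y+2\ip\xi z}\,\Phi_{s^-,f'-B'_{\eta'}-A_\xi}\,\varpi'(d\eta',d\xi).
\]
Letting $h$ approach a point mass gives $H_{y,z}\in\cL(D_2)$ for all $(y,z)\in E'\oplus W$.

The family $B'_{\eta'}+A_\xi$ is triangular on $D_2$, with summands $E_j\oplus V_{1j}$. By induction, $(s^-,f'-B'_{\eta'}-A_\xi)$ is admissible for every $(\eta',\xi)$ in the support of $\varpi'$. The complement of this support is open and $\varpi'$-null. Hence for $\varpi$-almost every $\eta$ the support contains $\{\eta'\}\times\operatorname{supp}\sigma_\eta$. Since $\operatorname{supp}\sigma_\eta=S(s,f-B_\eta)$, this is (b).
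\end{proof}

\subsection{Convexity}
The next two lemmas turn Proposition \ref{prop:red} into a finite test.

\begin{lemma}\label{lem:convex}
If $f\in\cF$ is convex, then $Q\ge0$, and $f'-A_\xi$ is convex for every $\xi\in\cE(f)$.
\end{lemma}
\begin{proof}
Convexity in $a$ gives $Q\ge0$. Letting $a\to\infty$ shows that $f'$ is convex.

Fix $v_0\in W$ with $q_0=Q(1,v_0)>0$, and write $Q(1,v_0+v)=q_0+2\ip{m_0}v+\ip v{Rv}$. Put $z=m_0/q_0$. For $t>0$ substitute
\[
a=t+\ip{v_0}{\psi(\theta')v_0}-2t\ip z{v_0},\qquad b=-\psi(\theta')v_0+tz,
\]
which are affine in $\theta'$. Then $p=t-t^2A_z$ and $v=v_0-t\psi^{-1}z$. Consequently, as $t\downarrow0$,
\[
f-q_0/t\ \longrightarrow\ q_0A_z-2\ip{m_0}{\psi^{-1}z}+f'=f'-A_{m_0/\sqrt{q_0}} .
\]
The left side is convex in $\theta'$ on $\{tA_z<1\}$, so the limit is convex on $D_2$.

Now take $v_0=\lambda w$ with $\ip w{Rw}=1$, and let $\lambda\to\infty$. Then $m_0/\sqrt{q_0}\to Rw$, so $f'-A_\xi$ is convex for $\xi\in\partial\cE(f)$. For the remaining points use $f'-A_{c\xi}=(1-c^2)f'+c^2(f'-A_\xi)$, $0\le c\le1$.
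\end{proof}

\begin{lemma}\label{lem:mono}
If $g,h\in\cF$ are convex, then $\Xi(g+h)\subset\Xi(g)$.
\end{lemma}
\begin{proof}
We use induction on $r$. Let $f=g+h$ and $s\in\Xi(f)$, and mark the data of $g$ and $h$ by subscripts. We check (a)--(c) for $(s,g)$. Condition (a) holds since $0\le Q_g\le Q$. Condition (c) holds by induction, since $g'$ and $h'$ are convex.

Let $\xi\in S(s,g)$. The function $g'-A_\xi$ is convex by Lemma \ref{lem:convex}. By induction, it suffices to find $\zeta\in S(s,f)$ such that
\[
(f'-A_\zeta)-(g'-A_\xi)=h'-A_\zeta+A_\xi
\]
is convex. If $S(s,f)=\cE(f)$, take $\zeta=0$. Otherwise $2s_1=k$ and $\delta=0$, whence $\delta_g=0$. There are two cases.

If $k_g<k$, choose $w$ with $R_gw=0$ and $\ip w{Rw}=1$. Then $\zeta=Rw=R_hw$ lies in $\partial\cE(f)\cap\cE(h)$, and Lemma \ref{lem:convex} applies to $h$.

If $k_g=k$, then $S(s,g)=\partial\cE(g)$, so $\xi=R_gw$ with $\ip w{R_gw}=1$. Write $R_hw=t\xi_h$ with $t^2=\ip w{R_hw}$ and $\xi_h\in\cE(h)$. Put
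\[
\zeta=\frac{\xi+t\xi_h}{\sqrt{1+t^2}}\in\partial\cE(f),\qquad \zeta^\perp=\frac{t\xi-\xi_h}{\sqrt{1+t^2}} .
\]
Then $A_\xi+A_{\xi_h}=A_\zeta+A_{\zeta^\perp}$. Hence $h'-A_\zeta+A_\xi=(h'-A_{\xi_h})+A_{\zeta^\perp}$ is convex.
\end{proof}

\begin{lemma}\label{lem:step}
Let $f$ be convex. Then $(s,f)$ is admissible if and only if $2s_1\ge k$ and the applicable one of the following conditions holds.
\begin{enumerate}
\item If $2s_1>k$ or $\rank Q>k$: the pair $(s^-,f')$ is admissible.
\item If $2s_1=k=\rank Q\ge1$: the pair $(s^-,f'-A_{Rw}/\ip w{Rw})$ is admissible whenever $Rw\ne0$.
\item If $2s_1=k=\rank Q=0$: the pair $(s',f')$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Cases (ii) and (iii) restate Proposition \ref{prop:red}. In case (i) we have $0\in S(s,f)$, so the condition is necessary. Conversely, it implies (b) by Lemma \ref{lem:mono}, because $f'=(f'-A_\xi)+A_\xi$ is a sum of convex functions. It implies (c) because $(\det\psi)^{-1/2}$ is in $\cL(D_2)$, by the Gaussian integral.
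\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
\begin{proof}
If $s\in\Xi(f)$, then $f(\theta)=\lim_{t\to\infty}t^{-1}\log\Phi_{s,f}(\theta/t)$ is a limit of convex functions, hence convex.

Now let $f$ be convex and $s\in\R^r$. Define $\eps$ successively, with $\eps_i=1$ if and only if $2s_i>\kappa_i$. This is the only $\eps$ whose stratum can contain $s$. The strata are non-empty, so it remains to prove that
\begin{equation}\label{eq:goal}
s\in\Xi(f)\quad\Longleftrightarrow\quad 2s_i\ge\kappa_i(\eps)\ \text{ for all }i .
\end{equation}

Choose a non-zero polynomial in $w=(w_1,\dots,w_r)$ such that, on the set $\mathcal G$ where it does not vanish, all denominators in Definition \ref{def:kappa} are non-zero and all ranks there take their generic values. For $w\in\mathcal G$ let $f_i^w$ be the specialization of $f_i$. It depends only on $w_1,\dots,w_{i-1}$, and it is convex by Lemma \ref{lem:convex}. Put
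\[
s^{(i)}=\Bigl(s_j-\tfrac12\sum_{l<i}\chi_ln_{lj}\Bigr)_{j\ge i}.
\]
Then $2s^{(i)}_i-k_i=2s_i-\kappa_i$. If this number is non-negative, the three cases of Definition \ref{def:kappa} are the three cases of Lemma \ref{lem:step} for $(s^{(i)},f_i^w)$.

Suppose $s\in\Xi(f)$, and fix $w\in\mathcal G$. Lemma \ref{lem:step} shows successively that $2s_i\ge\kappa_i$ and that $(s^{(i+1)},f_{i+1}^w)$ is admissible.

Conversely, suppose that all the inequalities in \eqref{eq:goal} hold. We show by downward induction on $i$ that $(s^{(i)},f_i^w)$ is admissible for every $w\in\mathcal G$. This is trivial for $i=r+1$, and the induction step is immediate in cases (i) and (iii) of Lemma \ref{lem:step}. In case (ii), vary $w_i$ and keep the other components of $w$ fixed. The values of $w_i$ for which $w$ stays in $\mathcal G$ are dense in $W_i$, and for them the required pair is admissible by induction. Lemma \ref{lem:L}(i) extends this to every $w_i$ with $Rw_i\neq0$. The case $i=1$ gives $s\in\Xi(f)$.
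\end{proof}

\section{The Wishart Distribution on Symmetric Cones}\label{sec:sym}
We use the triangular system of Appendix \ref{app:jordan}. Thus $D=C^\circ$, the $V_{ij}$ are the Peirce spaces, $n_{ij}=d$, and $U_i=V(c_i+\dots+c_r,1)$. The map $\psi$ is a Jordan representation of $U_2$ on $W$. The quadratic map $q(\xi)=P(\xi)c_1\in U_2$ satisfies $\ip\xi{\psi(x)\xi}=\tr(xq(\xi))$, and consequently
\begin{equation}\label{eq:q}
q(\psi(x)\xi)=P(x)q(\xi),\qquad x\in U_2 .
\end{equation}

Put $f_\omega(\theta)=\tr(\omega\theta^{-1})$. By \eqref{eq:inverse}, $f_\omega\in\cF$, the function in Theorem \ref{th:sym} is $\Phi_{s,f_\omega}$, and
\[
f_\omega'=f_{\omega^{(2)}},\qquad R=\psi(\omega^{(2)}),\qquad A_\xi=f_{q(\xi)} .
\]
The second derivative of $f_\omega$ at $\theta$ in the direction $P(\theta^{1/2})x$ equals $2\tr\bigl((P(\theta^{-1/2})\omega)\,x^2\bigr)$. So $f_\omega$ is convex if and only if $\omega\in C$. For $\omega\in C$, Appendix \ref{app:jordan} gives
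\begin{equation}\label{eq:ranks}
\rank R=d\rho_2,\qquad \rank Q-\rank R=\rho_1-\rho_2\in\{0,1\}.
\end{equation}

\begin{lemma}\label{lem:drop}
Let $\omega\in C$ with $\rho_2\ge1$. For $\xi\in\partial\cE(f_\omega)$, the element $\tilde\omega=\omega^{(2)}-q(\xi)$ lies in $C$, and
\[
\rank\tilde\omega^{(j)}\le\min(\rho_j,\rho_2-1),\qquad j\ge2 .
\]
For some such $\xi$, equality holds for all $j\ge 2$.
\end{lemma}
\begin{proof}
Let $x=\sqrt{\omega^{(2)}}$ and let $c$ be its support idempotent. Then $\xi=\psi(x)u$, where $|u|=1$ and $u=\psi(c)u$. The element $q(u)=P(u)c_1$ lies in $C$ and has rank at most one and trace one. It is therefore a primitive idempotent, and by \eqref{eq:q} it lies in $V(c,1)$. Again by \eqref{eq:q}, $\tilde\omega=P(x)(c-q(u))$. So $\tilde\omega$ is in $C$ and has rank $\rho_2-1$. The inequalities follow from \eqref{eq:ranks} and $0\le\tilde\omega^{(j)}\le\omega^{(j)}$.

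Let $j\le r+1$ be the first index with $\rho_j<\rho_2$. By \eqref{eq:ranks}, $\rho_j=\rho_2-1$. Put $\Pi=\psi(c_j+\dots+c_r)$. The operator $\Pi R\Pi=\psi(\omega^{(j)})$ has smaller rank than $R$, so some $\xi\in\partial\cE(f_\omega)$ has $\Pi\xi=0$. For this $\xi$, \eqref{eq:q} gives $\tilde\omega^{(j)}=\omega^{(j)}$. Hence $\tilde\omega^{(l)}$ has rank $\rho_l$ for $l\ge j$, and rank at least $\rho_2-1$ for $2\le l<j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}]
By Theorem \ref{th:main} it suffices to show that $\kappa_i=d\tau_i$ for $\omega\in C$. We claim that for generic $w$ we have $f_i=f_{\omega_i}$, where $\omega_i\in C\cap U_i$ and
\[
\rank\omega_i^{(j)}=\min(\rho_j,m_i)\qquad(j\ge i)
\]
for an integer $m_i\le\rho_i$. This holds for $i=1$ with $m_1=\rho_1$.

Assume it for $i$, and put $l_i=\min(m_i,\rho_{i+1})$. By \eqref{eq:ranks}, $k_i=dl_i$, and $i$ is critical if and only if $\eps_i=0$ and $m_i\le\rho_{i+1}$. If $i$ is critical and $l_i\ge1$, Lemma \ref{lem:drop} gives the claim with $m_{i+1}=l_i-1$. Indeed, a lower bound on the rank is a Zariski open condition, so the maximal ranks are the generic ones. In all other cases the claim holds with $m_{i+1}=l_i$.

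Put $h_i=\chi_1+\dots+\chi_{i-1}$ and $N_i=h_i+m_i$. We have $\chi_j=0$ only if $m_j=0$, and $m_j$ is non-increasing. So either $h_i=i-1$ or $m_i=0$. In both cases
\[
\kappa_i/d=h_i+l_i=\min(N_i,\ i-1+\rho_{i+1}).
\]
If $m_i\le\rho_{i+1}$, the rules above give $N_{i+1}=N_i+\eps_i\le i+\rho_{i+1}$. Otherwise $m_i=\rho_{i+1}+1$ and $h_i=i-1$, and they give $N_{i+1}=N_i=i+\rho_{i+1}$. Thus
\[
N_1=\rho_1,\qquad N_{i+1}=\min(N_i+\eps_i,\ i+\rho_{i+1}).
\]
The solution of this recursion is the inner minimum in \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scalar}]
By Appendix \ref{app:std} we must apply Theorem \ref{th:sym} with $s=(\beta,\dots,\beta)$ and an $\omega\in C$ of rank $k=\rank\Omega$. Here $\Delta_s=\det^\beta$ does not depend on the frame. Choose the frame so that $\omega$ is a positive combination of its last $k$ members. Then $\rho_j=\min(k,r-j+1)$, and
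\[
\tau_i(\eps)=\min(r-1,\ k+\eps_1+\dots+\eps_{i-1}).
\]
Put $\alpha=2\beta/d$. If $\alpha\ge r-1$, then $\alpha\ge\tau_i$ for all $i$ and $\eps$, so $s$ is admissible. Let $\alpha<r-1$. If $s$ is admissible, then $\alpha\ge\tau_1$ gives $\alpha\ge k$. Moreover some $\eps_i$ vanishes, since otherwise $\tau_r=r-1$. Hence $\alpha$ is an integer. Conversely, for an integer $\alpha\ge k$, take $\eps_i=1$ exactly for $i\le\alpha-k$.
\end{proof}

\appendix

\section{Basic Properties of Homogeneous Cones}\label{app:cones}

\subsection{Matrix realization}
We use Ishi's realization theorem (\cite{I2}; see \cite[Section 3.2]{GI}). For every open homogeneous cone there are integers $N_1,\dots,N_r$ and spaces $V_{ij}$, $i<j$, of real $N_j\times N_i$ matrices with the following properties. First,
\[
V_{jl}V_{ij}\subset V_{il},\qquad V_{il}V_{ij}^\top\subset V_{jl}\quad(i<j<l),\qquad YY^\top=|Y|^2I\quad(Y\in V_{ij}),
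\]
where the last identity defines the norm on $V_{ij}$. Second, let $\mathcal Z$ be the space of symmetric block matrices with scalar diagonal blocks $x_iI$ and with the block in row $j$ and column $i$ in $V_{ij}$. Then the cone is linearly isomorphic to the cone $\mathcal P$ of positive definite members of $\mathcal Z$. Third, the lower triangular matrices $T$ with positive scalar diagonal blocks and lower blocks in the $V_{ij}$ form a group. It acts transitively on $\mathcal P$ by $X\mapsto TXT^\top$, and the adjoint action is transitive on the open dual cone.

Let $z_i\in W_i$ be the part of the $i$th block column of $X\in\mathcal Z$ below the diagonal. Pair $X$ with $\theta=(a_i,b_i)_i\in U_1$ by $\ip X\theta=\sum_i(a_ix_i+2\ip{b_i}{z_i})$. View $w\in\R\oplus W_i$ as a block column. Then $ww^\top\in\mathcal Z$, and
\[
\ip w{\phi_i(\theta)w}=\ip{ww^\top}\theta
\]
defines an operator $\phi_i$ of the block form used in Section \ref{sec:def}. This defines $\psi_i$.

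The blocks with indices at least $i$ realize a homogeneous cone $\mathcal P_i$. Its closure consists of the sums $\sum_{j\ge i}w_jw_j^\top$ with $w_j\in\R\oplus W_j$. Its open dual is therefore $\{\theta\in U_i:\phi_j(\theta)>0\text{ for all }j\ge i\}$, and $\psi_{i-1}$ is positive definite there. By downward induction, this dual is $D_i$.

It remains to check Definition \ref{def:tri}, and it suffices to do so for $i=1$. Given $\theta'\in D_2$, let $\theta=(1,0,\theta')$, and choose $T$ with $\ip X\theta=\ip{TXT^\top}I$ for all $X$. Then $\ip w{\phi_j(\theta)w}=|Tw|^2$. So $\phi_j^{-1}=T^{-1}(T^{-1})^*$, where $T^{-1}$ acts on $\R\oplus W_j$ by left multiplication. Apply this to $(1,0)$ and compare with $\phi_j^{-1}(1,0)=(1,v_j)/p_j$. It follows that the $j$th block column of $T^{-1}$ is $p_j^{-1/2}(1,v_j)$.

On the invariant subspace $W_1$ we have likewise $A_\xi=|(T^{-1})^*\xi|^2$. Here $T^{-1}$ sends $Y\in V_{1j}$ to $p_j^{-1/2}(Y+v_jY)$, and $v_jY\in\bigoplus_{l>j}V_{1l}$. Thus $A_\xi$ is triangular, with $\ip{\ell_j(v,\xi)}Y=\ip\xi{vY}$.

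\subsection{Euclidean Jordan algebras}\label{app:jordan}
The facts used here are in \cite[Chapters III, IV and VI]{FK}. Give the Peirce spaces $V_{ij}$ the inner product $\frac12\tr(xy)$, and identify $(a,b,\theta')\in U_i$ with $ac_i+b+\theta'$. Define $\psi_i(x)\xi=2x\xi$. This is a unital representation of the Jordan algebra $U_{i+1}$ by symmetric operators on $W_i$ \cite[Section IV.4]{FK}. In particular $\psi_i(x^{-1})=\psi_i(x)^{-1}$ and $\psi_i(P(x)y)=\psi_i(x)\psi_i(y)\psi_i(x)$.

Again it suffices to treat $i=1$. The operator $\Pi_j=\psi(c_j)$ is the projection onto $V_{1j}$. Diagonalizing $x\in U_2$ in a frame containing $c_1$ shows that $\rank\psi(x)=d\rank x$. The element $q(\xi)=P(\xi)c_1$ is the $U_2$-component of $\xi^2$, so $\ip\xi{\psi(x)\xi}=\tr(xq(\xi))$.

For $v\in W$, the Frobenius transformation $g_v$ \cite[Section VI.3]{FK} is an automorphism of the cone which preserves the principal minors. It satisfies
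\begin{align*}
g_v(tc_1+x)&=t(c_1+v+q(v))+x\qquad(t\in\R,\ x\in U_2),\\
g_v^*(a,b,\theta')&=\bigl(a+2\ip bv+\ip v{\psi(\theta')v},\ b+\psi(\theta')v,\ \theta'\bigr).
\end{align*}
In particular $g_{v_1}^*\theta=p_1c_1+\theta'$, and $D=C^\circ$ follows by induction. Since $(g^*\theta)^{-1}=g^{-1}\theta^{-1}$ for automorphisms $g$ of the cone, we have $\theta^{-1}=g_{v_1}(p_1^{-1}c_1+\theta'^{-1})$. Iteration gives
\begin{equation}\label{eq:inverse}
\theta^{-1}=\sum_{j=1}^rp_j^{-1}\bigl(c_j+v_j+P(v_j)c_j\bigr),\qquad \Delta_s(\theta^{-1})=\prod_{j=1}^rp_j^{-s_j}.
\end{equation}

For $j\ge2$ we have $v_j=2c_jv_j$, and hence
\[
\psi(c_j+v_j+P(v_j)c_j)=(1+\psi(v_j))\Pi_j(1+\psi(v_j)).
\]
Applying \eqref{eq:inverse} to $\theta'$ gives $A_\xi=\sum_{j\ge2}p_j^{-1}|\xi_j+\Pi_j\psi(v_j)\xi|^2$. By the Peirce multiplication rules, $\Pi_j\psi(v_j)\xi$ depends only on $\xi_{>j}$. So the system is triangular.

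Finally, let $\omega\in C$. The leading form $Q(1,v)$ of $f_\omega$ is the $c_1$-coefficient of $g_v^*\omega$. At a minimizer $v$ we have $g_v^*\omega=\delta c_1+\omega^{(2)}$. Automorphisms preserve rank, so $\rho_1-\rho_2$ equals $1$ if $\delta>0$ and $0$ if $\delta=0$. This proves \eqref{eq:ranks}.

\section{Standardization of Wishart Distributions}\label{app:std}
For $\theta_0\in D$, the non-central Wishart distribution with shape $s$, non-centrality $f$ and natural parameter $\theta_0$ is the probability measure with Laplace transform $\Phi_{s,f}(\theta_0+u)/\Phi_{s,f}(\theta_0)$, $u\in D$. The following is standard; compare \cite[Proposition 1]{LM} and \cite{M}.

\begin{lemma}
This distribution exists if and only if $s\in\Xi(f)$. It is then concentrated on the closed dual cone $C$ of $D$.
\end{lemma}
\begin{proof}
If $s\in\Xi(f)$, multiply the representing measure by $e^{-\ip{\theta_0}x}$ and normalize. Conversely, undoing this operation gives a measure $\mu$ with transform $\Phi_{s,f}$ on $\theta_0+D$. For $\theta\in D$ and large $t$ we have $t\theta\in\theta_0+D$, so
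\[
\int e^{-t\ip\theta x}\mu(dx)=\Phi_{s,0}(\theta)\,t^{-s_1-\dots-s_r}e^{f(\theta)/t}.
\]
The right side grows at most polynomially as $t\to\infty$. Hence $\ip\theta x\ge0$ almost everywhere, and $\mu$ is concentrated on $C$. The right side is also analytic for $t>0$. The Laplace transform of a positive measure on $[0,\infty)$ is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wi}. So the identity holds for all $t>0$, and in particular for $t=1$.
\end{proof}

On a symmetric cone, put $\theta_0=(2\Sigma)^{-1}$ and $\omega=P(\theta_0)\Omega$. Then $\rank\omega=\rank\Omega$, and
\[
\det(e+2P(\sqrt\Sigma)u)=\frac{\det(\theta_0+u)}{\det\theta_0},\qquad (u^{-1}+2\Sigma)^{-1}=\theta_0-P(\theta_0)(\theta_0+u)^{-1}.
\]
Therefore \eqref{eq:wishart} equals $\Phi_{s,f_\omega}(\theta_0+u)/\Phi_{s,f_\omega}(\theta_0)$ with $s=(\beta,\dots,\beta)$.

\begin{thebibliography}{99}
\bibitem{AW} S.~A. Andersson and G.~G. Wojnar, Wishart distributions on homogeneous cones, \emph{J. Theoret. Probab.} 17 (2004), 781--818.

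\bibitem{CKMT} C. Cuchiero, M. Keller-Ressel, E. Mayerhofer and J. Teichmann, Affine processes on symmetric cones, \emph{J. Theoret. Probab.} 29 (2016), 359--422.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Clarendon Press, Oxford, 1994.

\bibitem{G} S.~G. Gindikin, Invariant generalized functions in homogeneous domains, \emph{Funct. Anal. Appl.} 9 (1975), 50--52.

\bibitem{GI} P. Graczyk and H. Ishi, Riesz measures and Wishart laws associated to quadratic maps, \emph{J. Math. Soc. Japan} 66 (2014), 317--348; arXiv:1107.0147.

\bibitem{GMM} P. Graczyk, J. Ma\l ecki and E. Mayerhofer, A characterization of Wishart processes and Wishart distributions, \emph{Stochastic Process. Appl.} 128 (2018), 1386--1404.

\bibitem{HL} A. Hassairi and S. Lajmi, Riesz exponential families on symmetric cones, \emph{J. Theoret. Probab.} 14 (2001), 927--948.

\bibitem{H} C.~S. Herz, Bessel functions of matrix argument, \emph{Ann. of Math.} 61 (1955), 474--523.

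\bibitem{I1} H. Ishi, Positive Riesz distributions on homogeneous cones, \emph{J. Math. Soc. Japan} 52 (2000), 161--186.

\bibitem{I2} H. Ishi, On symplectic representations of normal $j$-algebras and their application to Xu's realizations of Siegel domains, \emph{Differential Geom. Appl.} 24 (2006), 588--612.

\bibitem{LM} G. Letac and H. Massam, The Laplace transform $(\det s)^{-p}\exp\tr(s^{-1}w)$ and the existence of non-central Wishart distributions, \emph{J. Multivariate Anal.} 163 (2018), 96--110.

\bibitem{M} E. Mayerhofer, On Wishart and noncentral Wishart distributions on symmetric cones, \emph{Trans. Amer. Math. Soc.} 371 (2019), 7093--7109; arXiv:1709.08045.

\bibitem{Mo} J. M\"ollers, A geometric quantization of the Kostant--Sekiguchi correspondence for scalar type unitary highest weight representations, arXiv:1205.5171.

\bibitem{PR} S.~D. Peddada and D.~St.~P. Richards, Proof of a conjecture of M.~L. Eaton on the characteristic function of the Wishart distribution, \emph{Ann. Probab.} 19 (1991), 868--874.

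\bibitem{W} D. Wei, Riesz kernels of hyperbolic polynomials: positivity, admissible exponents and Jordan rigidity, arXiv:2609.31592.

\bibitem{Wi} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
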